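# Büchi Arithmetic in Two Bases, Hilbert's Tenth Problem, and String Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study existential arithmetic with access to the digits of numbers in two bases $k$ and $l$. We prove that the existential theory of $\langle\mathbb N,+,V_k,V_l\rangle$ is undecidable whenever $k$ and $l$ are multiplicatively independent and share a prime factor. This includes binary and decimal, and it completes the classification of pairs of bases. If regular predicates are admitted and, in addition, some prime divides only one of the bases, then the existentially definable relations are exactly the recursively enumerable ones. Thus every recursively enumerable set is a projection of the intersection of two sets, one recognised by a finite automaton in binary and the other by a finite automaton in decimal. As an application, string constraints with binary and decimal string-to-number conversion are undecidable, even without concatenation and length constraints.

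## 1 Introduction

The subject of this paper is the existential theory of $\langle\mathbb N,0,1,+,V_k,V_l\rangle$, where $V_k(x,y)$ states that $x$ is the largest power of $k$ dividing $y$. With a single predicate $V_k$, the first-order theory is *Büchi arithmetic*. It is decidable by automata-theoretic methods [3, 4], and its existential fragment is NP-complete [8]. Draghici, Haase and Manea [6] showed that, in base two, the existential fragment stays decidable when the function $2^x$ and all regular predicates are added. From this they obtained a decision procedure for string constraints with lengths and string-to-number conversion. All of these results are confined to one base. A program that parses a decimal numeral and then inspects the bits of the result already needs two.

For two bases, the full first-order theory is well understood. If $k$ and $l$ are multiplicatively dependent, then the second base adds nothing. Otherwise, Villemaire [18] proved in 1992 that multiplication is definable, so the theory is undecidable. Bès [2] and then Hieronymi and Schulz [10] showed that undecidability persists when one or both Büchi predicates are weakened to sets of powers. These proofs use universal quantifiers, and the results on the existential fragments have been positive. Karimov, Luca, Nieuwveld, Ouaknine and Worrell [11] proved decidability for two sets of powers in arbitrary bases. Nieuwveld [14] recently proved decidability for $V_k$ and $V_l$ when $k$ and $l$ are coprime. This leaves the multiplicatively independent bases with a common factor, among them $2$ and $10$. Our main result is that the existential theory is *undecidable* for every such pair.

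We also determine what can be expressed in the setting of [6], where arbitrary regular predicates are allowed. Suppose that the bases have a common factor but not the same prime divisors, as is the case for $2$ and $10$. Then every recursively enumerable relation is existentially definable, and is in fact a projection of the intersection of one $k$-automatic and one $l$-automatic set. The closest characterisation we know is due to Starchak [17]. It works in one base and needs concatenation of digit strings, which is not an automatic relation. Regular predicates cannot be dispensed with here: we show that the two Büchi predicates alone do not define multiplication existentially.

For that reason, our reduction from Hilbert's tenth problem does not multiply the given numbers. It multiplies copies of them that have been shifted far to the left. A power of $l$ can be made to imitate any prescribed block of base-$k$ digits, and its multiples then imitate the multiples of that block. The imitation is faithful only for small multipliers, and the common prime factor lets us enforce smallness. Several ingredients have precedents:

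- Maps between the powers of the two bases are central to [18].
- The density of the quotients $l^b/k^a$ is exploited in [10, 11].
- Multiplication is obtained from divisibility and a growth condition in [12].
- Forcing two cofactors to agree by adding two divisibilities is a device familiar from work of Pheidas [15].

As an application, we consider string constraints. Word equations with length constraints have just been shown undecidable [19], whereas regular constraints with lengths and conversion in one base are decidable [6]. We show that a second conversion function causes undecidability without word equations, concatenation or lengths.

## 2 Preliminaries

### 2.1 Basic notation

We write $\mathbb N$ for the non-negative integers and $\nu_p(x)$ for the exponent of the prime $p$ in $x$. For real $x$ and $T>0$, let $\|x\|_T$ be the distance from $x$ to $T\mathbb Z$, and let $\|x\|=\|x\|_1$. This distance obeys the triangle inequality, and $\|Xx\|_T\le |X|\cdot\|x\|_T$ for $X\in\mathbb Z$.

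Integers $k,l\ge2$ are *multiplicatively independent* if $\log l/\log k$ is irrational. The multiples of an irrational number are dense modulo one. Applied to $\log l/\log k^M$, this gives the following form of Kronecker's theorem.

**Fact 1.** *Let $k,l$ be multiplicatively independent, let $M\ge1$, and let $I\subseteq(0,\infty)$ be a non-empty open interval. There are infinitely many multiples $a\in\mathbb N$ of $M$ such that $l^b/k^a\in I$ for some $b\in\mathbb N$.*

### 2.2 Numbers as digit strings

A tuple in $\mathbb N^d$ is written in base $k$ as a string over $\{0,\dots,k-1\}^d$, padded with leading zeros. A relation is *$k$-automatic* if the strings representing its tuples form a regular language. Linear equations and $V_k$ define $k$-automatic relations, and such relations are effectively closed under first-order operations [3].

We denote by $C_k$ the set of numbers all of whose base-$k$ digits are $0$ or $1$. Every natural number is a sum of $k-1$ elements of $C_k$.

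### 2.3 Büchi arithmetic in two bases

Let $\mathfrak B_{k,l}=\langle\mathbb N,0,1,+,V_k,V_l\rangle$, where $V_k(x,0)$ and $V_l(x,0)$ are false. By analogy with [6], the *generalised* structure $\mathfrak G_{k,l}$ has in addition a predicate for every $k$-automatic and every $l$-automatic relation.

It is convenient to work with the predicate $D_k(x,y)$, which states that $x$ is a power of $k$ and divides $y$. It is interdefinable with $V_k$:

$$
\begin{aligned}
D_k(x,y)&\iff V_k(x,x)\wedge\exists z\,\big(V_k(z,x+y)\wedge x\le z\big),\\
V_k(x,y)&\iff D_k(x,y)\wedge\exists z\,\big(D_k(kx,z)\wedge z<y<z+kx\big).
\end{aligned}
$$

A *basic formula* is an existentially quantified conjunction of linear equations and of atoms $D_k(x,y)$ and $D_l(x,y)$, where $x,y$ are variables. Every existential formula of $\mathfrak B_{k,l}$ is equivalent to a finite disjunction of basic formulas. Indeed, $x\neq y$ splits into two inequalities, and $\neg V_k(x,y)$ means that $y=0$ or that $V_k(z,y)$ holds for some $z\ne x$.

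Basic formulas can express inequalities, bounds $|x|\le y$, and divisibility by constants. We also allow integer-valued variables, represented as differences. An integer is divisible by a power $T$ of $k$ or $l$ if and only if it is a difference of two natural numbers divisible by $T$. Hence this condition is expressible, and so is $\|x\|_T\le E$.

The results of this paper are as follows.

**Theorem 2.** *Let $k,l\ge2$ be multiplicatively independent with $\gcd(k,l)>1$. Then the existential theory of $\mathfrak B_{k,l}$ is undecidable. This holds already for basic sentences with a fixed number of variables.*

Together with [3, 4, 14], this shows that the existential theory of $\mathfrak B_{k,l}$ is decidable if and only if $k$ and $l$ are multiplicatively dependent or coprime. None of our proofs depends on [14].

**Theorem 3.** *Let $\gcd(k,l)>1$, and suppose that some prime divides exactly one of $k$ and $l$. For $R\subseteq\mathbb N^d$, the following are equivalent:*

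1. *$R$ is recursively enumerable;*
2. *$R$ is existentially definable in $\mathfrak G_{k,l}$;*
3. *$R$ is the projection to the first $d$ coordinates of $A\cap B$, for some $k$-automatic set $A$ and some $l$-automatic set $B$ of the same dimension.*

**Theorem 4.** *If $\gcd(k,l)>1$, then $\{(x,x^2):x\in\mathbb N\}$ is not existentially definable in $\mathfrak B_{k,l}$.*

### 2.4 Simple Diophantine systems

A *simple system* in the integer unknowns $x_1,\dots,x_n$, where $n\ge1$, is a finite set of linear equations $\sum_i c_ix_i=c_0$ with integer coefficients and of *product equations* $x_ix_j=x_f$. The next statement is the Davis–Putnam–Robinson–Matiyasevich theorem [13], combined with Lagrange's four-square theorem and the introduction of unknowns for subterms.

**Fact 5.** *For every recursively enumerable $R\subseteq\mathbb N^d$, there is a simple system whose set of integer solutions, projected to the first $d$ coordinates, equals $R$.*

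## 3 Reducing Diophantine systems to Büchi arithmetic

Theorems 2 and 3 both rest on the following proposition. It says that the solutions of a simple system are definable up to multiplication by a power of $k$.

**Proposition 6.** *Let $k,l$ be as in Theorem 2. From a simple system $S$ in $n$ unknowns, one can compute a basic formula $\Psi_S(\alpha,y_1,\dots,y_n)$ with the following properties.*

- *(a) If $\Psi_S(\alpha,\mathbf y)$ holds, then $\alpha$ is a power of $k$ and $\mathbf y=\alpha\mathbf x$ for an integer solution $\mathbf x$ of $S$.*
- *(b) If $\mathbf x$ is an integer solution of $S$ and $M\ge1$, then $\Psi_S(k^a,k^a\mathbf x)$ holds for infinitely many multiples $a$ of $M$.*

*The number of variables of $\Psi_S$ depends only on $k$, $l$, $n$ and the number of product equations.*

Section 4 constructs $\Psi_S$, and Section 5 proves (a) and (b). We first derive the main theorem.

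*Proof of Theorem 2.* Apply Fact 5 to a recursively enumerable set $R\subseteq\mathbb N$ that is not recursive. Let $S_t$ be the resulting system together with the equation $x_1=t$. By Proposition 6, the basic sentence $\exists\alpha\,\exists\mathbf y\,\Psi_{S_t}$ is true if and only if $t\in R$. Its number of variables does not depend on $t$. ∎

**Corollary 7.** *For $k,l$ as in Theorem 2, there is a dimension $d$ for which it is undecidable whether a $k$-automatic and an $l$-automatic subset of $\mathbb N^d$, given by automata, intersect.*

*Proof.* Remove the quantifiers from the sentences above. Let the atoms $D_l$ define the $l$-automatic set, and let the remaining atoms define the $k$-automatic set. ∎

By complementation, inclusion between such sets is undecidable too. In contrast, equality is decidable. By the Cobham–Semënov theorem [5, 16], equal sets are Presburger-definable, so one can search in parallel for a distinguishing tuple and for a Presburger formula defining both sets.

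## 4 A formula for multiplication

Throughout Sections 4 and 5, we fix a prime $p$ dividing both $k$ and $l$.

A power $x$ of $k$ is a power of $k^u$ if and only if the constant $k^u-1$ divides $x-1$. So $D_{k^u}$ has a basic definition in terms of $D_k$, and likewise for $l$. It therefore suffices to prove Proposition 6 for the bases $k^{\nu_p(l)}$ and $l^{\nu_p(k)}$. We may thus assume that

$$\nu_p(k)=\nu_p(l)\ge1.$$

Put $g=\gcd(k,l)$ and $m=\max(k,l)$. Since $k\neq l$, we have $g<m$. Fix an integer $r\ge1$ with $g^{r+1}\le m^r$.

### 4.1 Key observations

We would like to state that $y'$ is a multiple of $y$. We can only state that a number $Y$ is a multiple of a power $L$ of $l$. However, for a suitable power $T$ of $k$, Fact 1 lets us choose $L$ close to $y$ modulo $T$. If $Y=XL$ is close to $y'$ modulo $T$, then $y'$ is close to $Xy$ modulo $T$.

This conclusion is worthless if $X$ is large, because $X$ amplifies the error. The size of $X$ corresponds to a block of digit positions above $L$, while the precision corresponds to a block below $T$. So we must bound the length of a more significant block by the length of a less significant one.

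The common prime provides such a bound. Consider the bases $2$ and $10$, and let $e\le a\le t$. A positive number divisible by both $10^e$ and $2^t$ is at least $10^e2^{t-e}$. If such a number exists below $10^a$, then $t-e\le(a-e)\log_210$. This limits the distance from $a$ up to $t$ in terms of the distance from $e$ up to $a$.

Finally, divisibility with small cofactors yields multiplication. Suppose that $\alpha$ is much larger than $\beta$, and that $x_f\alpha+x_j\beta$ is a small multiple of $x_i\alpha+\beta$. Then the cofactor must be $x_j$, and so $x_f=x_ix_j$.

### 4.2 Comparing distances between exponents

**Lemma 8.** *For positive integers $x,y,c$, we have $x\in y\mathbb Z+cx\mathbb Z$ if and only if $\nu_q(y)\le\nu_q(x)$ for every prime $q$ dividing $c$.*

*Proof.* The condition says that $\gcd(y,cx)$ divides $x$. This means that $\min(\nu_q(y),\nu_q(c)+\nu_q(x))\le\nu_q(x)$ for every prime $q$. If $q\nmid c$, this always holds. If $q\mid c$, it is equivalent to $\nu_q(y)\le\nu_q(x)$. ∎

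If $x$ and $y$ are powers of $k$ or $l$ and $c$ is a constant, then the condition in Lemma 8 is basic. Taking $c=p$ and using it in both directions, we can state that a power of $k$ and a power of $l$ have the same $p$-adic valuation. Hence the relation $\{(k^e,l^e):e\in\mathbb N\}$ has a basic definition.

We may therefore use *exponent variables* in basic formulas, where an exponent $e$ is represented by the pair $(k^e,l^e)$. Exponents can be compared, and $k^e$, $l^e$ and $m^e$ are available as terms. Moreover, $g^e\mid y$ is expressible, because $g^e\mathbb Z=k^e\mathbb Z+l^e\mathbb Z$. For exponent variables $e,a,t$, define

$$G(e,a,t)\;:=\;e\le a\le t\;\wedge\;\exists y\,\big(0<y\le m^a\;\wedge\;m^e\mid y\;\wedge\;g^t\mid y\big).$$

**Lemma 9.** *Let $e\le a\le t$.*

1. *If $G(e,a,t)$ holds, then $t-e\le m(a-e)$.*
2. *If $r(t-a)\le a-e$, then $G(e,a,t)$ holds.*

*Proof.* (1) The number $y/m^e$ is a positive integer that is at most $m^{a-e}$. Since $\nu_p(m)=\nu_p(g)\ge1$, it is divisible by $p^{t-e}$. Hence $2^{t-e}\le m^{a-e}\le2^{m(a-e)}$.

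(2) We have $r(t-e)\le(r+1)(a-e)$, so $g^{t-e}\le m^{a-e}$ by the choice of $r$. As $g$ divides $m$, the number $y=m^eg^{t-e}$ is a witness. ∎

Iterating $G$ lets us compare two intervals of exponents that need not be adjacent.

**Lemma 10.** *For every integer $c\ge1$, one can compute an integer $c'\ge1$ and a basic formula $\mathrm{Short}_c(e,a,u,v)$ in four exponent variables with the following properties.*

1. *If $\mathrm{Short}_c(e,a,u,v)$ holds, then $0\le5(v-u)\le a-e$.*
2. *Suppose that $e\le a\le v$ and $u\le v$. If $r\mid a-e$, $\;v-e\le c(a-e)$ and $c'(v-u)\le a-e$, then $\mathrm{Short}_c(e,a,u,v)$ holds.*

*Proof.* Choose $J\ge1$ with $5(1-1/m)^Jm^{cr}\le1$, and put $c'=(r+1)^J$. The formula asserts that there are exponents $a_0,\dots,a_{cr}$ and $u_0,\dots,u_J$ such that

$$a_0=a,\qquad a_{cr}=v,\qquad G(e,a_i,a_{i+1})\quad(0\le i<cr),$$

$$u_0=u,\qquad u_J\ge e,\qquad G(u_{i+1},u_i,v)\quad(0\le i<J).$$

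(1) By Lemma 9(1), the first chain gives $v-e\le m^{cr}(a-e)$. In the second chain we have $u\le v$ and $v-u_{i+1}\le m(u_i-u_{i+1})$. The latter is equivalent to $v-u_i\le(1-1/m)(v-u_{i+1})$. Hence

$$v-u\le(1-1/m)^J(v-e)\le(1-1/m)^Jm^{cr}(a-e)\le(a-e)/5.$$

(2) Take $a_i=\min\big(v,\;a+i(a-e)/r\big)$. Then $a_{cr}=v$, and $r(a_{i+1}-a_i)\le a-e\le a_i-e$.

Take $u_i=v-(r+1)^i(v-u)$. Then $r(v-u_i)=u_i-u_{i+1}$, and $u_J\ge v-(a-e)\ge e$.

All the required instances of $G$ now hold by Lemma 9(2). ∎

### 4.3 The formula $\Psi_S$

Let $S$ be a simple system in $n$ unknowns. Let $s$ be $3n$ plus the number of product equations, put $c=4kls$, and let $c'$ be given by Lemma 10. We use four exponent variables $e_0,e_1,e_2,e_3$ and write

$$E=k^{e_0},\qquad\beta=k^{e_1},\qquad\alpha=k^{e_2},\qquad T=k^{e_3}.$$

For integer-valued linear terms $y,y'$, let $\mathrm{Mult}(y,y')$ state that there exist a power $L$ of $l$, an integer $Y$ and exponents $u<v$ such that:

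- (M1) $\beta\mid y'$ and $2|y'|<T$;
- (M2) $L\mid Y$, $\;k^u\le L$ and $|Y|\le k^v$;
- (M3) $\mathrm{Short}_c(e_i,e_{i+1},u,v)$ for $i=0,1,2$;
- (M4) $\|L-y\|_T\le E$ and $\|Y-y'\|_T\le E$.

The formula $\Psi_S(\alpha,y_1,\dots,y_n)$ states that there exist exponents $e_0,\dots,e_3$ with $\alpha=k^{e_2}$, and integers $z_1,\dots,z_n$, such that:

- (S1) $\mathrm{Mult}(\alpha,y_i)$, $\mathrm{Mult}(\beta,z_i)$ and $\mathrm{Mult}(\alpha+\beta,\,y_i+z_i)$ hold for $1\le i\le n$;
- (S2) $\mathrm{Mult}(y_i+\beta,\;y_f+z_j)$ holds for every product equation $x_ix_j=x_f$;
- (S3) $\sum_ic_iy_i=c_0\alpha$ holds for every linear equation $\sum_ic_ix_i=c_0$.

This is a basic formula containing $s$ instances of $\mathrm{Mult}$. Each instance has its own witnesses $L,Y,u,v$. The number of variables is as claimed in Proposition 6.

## 5 Correctness proof of the reduction

We prove the two parts of Proposition 6 in turn.

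### 5.1 Satisfying assignments yield solutions

Fix values of all variables that satisfy (S1)–(S3). Let $h\ge1$ be the maximum of $v-u$ over the $s$ instances of $\mathrm{Mult}$, and put $H=k^h\ge2$. By (M3) and Lemma 10(1), we have $e_{i+1}-e_i\ge5h$ for $i=0,1,2$. Therefore

$$\beta/E\ge H^5,\qquad\alpha/\beta\ge H^5,\qquad T/\alpha\ge H^5.\tag{1}$$

**Lemma 11.** *Let $\mathrm{Mult}(y,y')$ be one of the instances in (S1) or (S2). Suppose that $\beta\mid y$ and $|y|\le2H\alpha$. Then $y'=Xy$ for an integer $X$ with $|X|\le H$.*

*Proof.* By (M2), $X=Y/L$ is an integer with $|X|\le k^{v-u}\le H$. By (M4) and (1),

$$\|y'-Xy\|_T\le\|y'-Y\|_T+|X|\cdot\|L-y\|_T\le(H+1)E<\beta.$$

Both $y'-Xy$ and $T$ are multiples of $\beta$, so this distance is zero. Thus $y'\equiv Xy\pmod T$. Now $|y'|<T/2$ by (M1), and $|Xy|\le2H^2\alpha<T/2$ by (1). Hence $y'=Xy$. ∎

We shall also use the following consequence of $\alpha/\beta>2H$:

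$$\text{if } A,B\in\mathbb Z,\ \ A\alpha=B\beta\ \text{ and }\ |B|\le2H,\ \text{ then }\ A=B=0.\tag{2}$$

Apply Lemma 11 to the three instances in (S1). We obtain integers $x_i,x_i',x_i''$ of absolute value at most $H$ with

$$y_i=x_i\alpha,\qquad z_i=x_i'\beta,\qquad y_i+z_i=x_i''(\alpha+\beta).$$

It follows that $(x_i-x_i'')\alpha=(x_i''-x_i')\beta$. By (2), $x_i=x_i''=x_i'$. So $z_i=x_i\beta$.

Next, consider a product equation $x_ix_j=x_f$ of $S$. The number $y_i+\beta$ is a multiple of $\beta$ of absolute value at most $2H\alpha$. Lemma 11 therefore applies to (S2), and gives an integer $X$ with $|X|\le H$ and

$$x_f\alpha+x_j\beta=X(x_i\alpha+\beta).$$

Thus $(x_f-Xx_i)\alpha=(X-x_j)\beta$. By (2), we get $X=x_j$ and $x_f=x_ix_j$.

Finally, dividing (S3) by $\alpha$ shows that $\mathbf x$ satisfies the linear equations of $S$. This proves part (a).

### 5.2 Solutions yield satisfying assignments

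Let $\mathbf x$ be an integer solution of $S$, and let $M\ge1$. Choose $h\in\mathbb N$ with $|x_i|\le k^h$ for all $i$, and choose a multiple $w$ of $r$ with $w\ge c'(h+3)$. For an exponent $a\ge2w$, to be fixed below, set

$$e_i=a+(i-2)w\quad(0\le i\le3),\qquad y_i=x_i\alpha,\qquad z_i=x_i\beta\quad(1\le i\le n).$$

Then $\alpha=k^a$, and (S3) holds.

List the instances in (S1) and (S2) as $\mathrm{Mult}(y^{(t)},y'^{(t)})$ for $1\le t\le s$. In each of them, $y'^{(t)}=X_ty^{(t)}$ for some $X_t\in\{x_1,\dots,x_n\}$. In (S2), this is because

$$x_f\alpha+x_j\beta=x_j(x_i\alpha+\beta).$$

Each $y'^{(t)}$ is a multiple of $\beta$, and $2|y'^{(t)}|\le4k^h\alpha<k^w\alpha=T$. So (M1) holds. Observe that the ratios $\eta_t=y^{(t)}/T$ do not depend on $a$.

We now choose the powers of $l$. Put $N=l^{4kw}$. Since $l^k\ge k$ and $k^l\ge l$, we have

$$k^{4w}\le N\le k^{4klw}.\tag{3}$$

Let $d_t\in\{0,\dots,N-1\}$ be such that the fractional part of $\eta_t$ lies in $[d_t/N,(d_t+1)/N)$, and let

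$$\xi_0=1+\sum_{t=1}^sd_tN^{-t}\in[1,2).$$

The fractional part of $N^{t-1}\xi_0$ lies in the same interval as that of $\eta_t$. Hence $\xi=\xi_0$ satisfies

$$\|N^{t-1}\xi-\eta_t\|<1/N\qquad(1\le t\le s).\tag{4}$$

These inequalities are strict, so they hold for all $\xi$ in some non-empty open interval $I\subseteq(1,2)$. This interval does not depend on $a$.

Apply Fact 1 to the interval $k^wI$. It gives infinitely many multiples $a\ge2w$ of $M$ for which $l^b/T\in I$ for some $b\in\mathbb N$. Fix such $a$ and $b$. As witnesses for the $t$-th instance, take

$$L=l^bN^{t-1},\qquad Y=X_tL,\qquad u=\lfloor\log_kL\rfloor,\qquad v=u+h+1.$$

It remains to verify (M2)–(M4).

*Condition (M2).* We have $L\mid Y$, $k^u\le L$ and $|Y|\le k^hL<k^v$.

*Condition (M3).* Since $T<L<2N^{s-1}T$, inequality (3) gives

$$e_3\le u\le e_3+1+4kl(s-1)w.$$

Using $w\ge h+2$, we obtain

$$v-e_0\le3w+4kl(s-1)w+h+2\le cw.$$

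Moreover, $c'(v-u)=c'(h+1)\le w$, and $e_{i+1}-e_i=w$ is a multiple of $r$. So Lemma 10(2) applies for $i=0,1,2$.

*Condition (M4).* By (4) with $\xi=l^b/T$, and by (3),

$$\|L-y^{(t)}\|_T<T/N\le Tk^{-4w}=Ek^{-w}.$$

Multiplying by $X_t$ gives $\|Y-y'^{(t)}\|_T\le k^{h-w}E\le E$.

Thus $\Psi_S(k^a,k^a\mathbf x)$ holds. This proves part (b) and completes the proof of Proposition 6. ∎

## 6 Existentially definable relations

Proposition 6 defines only shifted copies of Diophantine sets. We now show that regular predicates can undo the shift, and that Büchi predicates alone do not suffice to define all Diophantine sets.

### 6.1 Regular predicates define all recursively enumerable relations

Let $k,l$ be as in Theorem 3. Their prime divisors differ, so they are multiplicatively independent and Proposition 6 applies. By symmetry, we may assume that some prime divides $l$ but not $k$. Write $l=l_1l_2$, where every prime factor of $l_1$ divides $k$, and $l_2\ge2$ is coprime to $k$.

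Multiplication by a large power of $k$ makes a number divisible by $l_1^h$, but it destroys no information modulo $l_2^h$. We read this information from the last $h$ digits in base $l$. For $y\in\mathbb N$ with base-$l$ expansion $y=\sum_i\delta_il^i$, define

$$\mathrm{dig}_h(y)=\sum_{i<h}(\delta_i\bmod l_2)\,l^i.$$

This depends only on $y\bmod l^h$. The relation

$$\mathrm{Dig}=\{(l^h,y,\mathrm{dig}_h(y)):h,y\in\mathbb N\}$$

is $l$-automatic, since it can be checked digit by digit.

**Lemma 12.** *The map $\mathrm{dig}_h$ is a bijection from the multiples of $l_1^h$ in $[0,l^h)$ to the numbers in $[0,l^h)$ all of whose base-$l$ digits are less than $l_2$.*

*Proof.* Both sets have $l_2^h$ elements, so it suffices to prove injectivity. Let $y\ne y'$ lie in the first set, and let $i<h$ be the lowest position at which their digits $\delta_i,\delta_i'$ differ. Then

$$y-y'\equiv(\delta_i-\delta_i')\,l^i\pmod{l^{i+1}}.$$

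Since $l_1^{i+1}$ divides $y-y'$ and $\gcd(l_1,l_2)=1$, it follows that $l_1$ divides $\delta_i-\delta_i'$. As $0<|\delta_i-\delta_i'|<l_1l_2$, the number $l_2$ does not divide $\delta_i-\delta_i'$. Hence $\mathrm{dig}_h(y)\neq\mathrm{dig}_h(y')$. ∎

*Proof of Theorem 3.* The implications from (3) to (2) and from (2) to (1) are clear. Let $R\subseteq\mathbb N^d$ be recursively enumerable. We define $R$ by an existentially quantified conjunction of linear equations and of atoms $D_k$, $D_l$ and $\mathrm{Dig}$. Statement (3) follows by letting the atoms $D_k$ define $A$ and the remaining atoms define $B$.

Every natural number is a sum of $l-1$ elements of $C_l$. So $R$ is the image, under a linear map, of a recursively enumerable relation over $C_l$. We may therefore assume that $R\subseteq C_l^d$.

Let $R^*$ consist of all tuples $(l^h,b_0,\dots,b_d)\in\mathbb N^{d+2}$ with $h\ge1$ for which there is a positive multiple $\gamma$ of $l_1^h$ such that

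$$\mathrm{dig}_h(b_0\gamma)=1\quad\text{and}\quad\big(\mathrm{dig}_h(b_1\gamma),\dots,\mathrm{dig}_h(b_d\gamma)\big)\in R.\tag{5}$$

The relation $R^*$ is recursively enumerable. Let $S$ be a simple system for it, as in Fact 5. Let $\Phi(x_1,\dots,x_d)$ be obtained by existentially quantifying all other variables in

$$
\begin{aligned}
&\Psi_S(\alpha,y_*,y_0,\dots,y_d,\mathbf y')\;\wedge\;V_l(P,y_*)\;\wedge\;\alpha\in P\mathbb Z+l_1\alpha\mathbb Z\\
&\qquad\wedge\;\mathrm{Dig}(P,y_0,1)\;\wedge\;\bigwedge_{i=1}^d\mathrm{Dig}(P,y_i,x_i).
\end{aligned}
$$

We claim that $\Phi$ defines $R$.

Suppose that $\Phi(\mathbf x)$ holds. By Proposition 6(a), $\alpha$ is a power of $k$, and we have $y_*=l^h\alpha$ and $y_i=b_i\alpha$ for some $(l^h,b_0,\dots,b_d)\in R^*$. Let $\gamma$ be as in (5). Since $\alpha$ is coprime to $l_2$, the second conjunct gives $P=l^h$. By Lemma 8, the third conjunct then gives $l_1^h\mid\alpha$.

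We have $\mathrm{dig}_h(b_0\alpha)=1=\mathrm{dig}_h(b_0\gamma)$, so Lemma 12 yields $b_0\alpha\equiv b_0\gamma\pmod{l^h}$. The last digit shows that $b_0\alpha\equiv1\pmod{l_2}$, so $b_0$ is coprime to $l_2$. Hence $\alpha\equiv\gamma\pmod{l_2^h}$. Both numbers are divisible by $l_1^h$, and therefore $\alpha\equiv\gamma\pmod{l^h}$. It follows that

$$x_i=\mathrm{dig}_h(b_i\alpha)=\mathrm{dig}_h(b_i\gamma)\qquad(1\le i\le d),$$

and $\mathbf x\in R$ by (5).

Conversely, let $\mathbf x\in R$ and put $x_0=1$. Choose $h\ge1$ with $x_i<l^h$ for all $i$. The digits of each $x_i$ are $0$ or $1$, so Lemma 12 provides multiples $b_0,\dots,b_d$ of $l_1^h$ with $\mathrm{dig}_h(b_i)=x_i$.

Let $M$ be the multiplicative order of $k$ modulo $l_2^h$. For every sufficiently large multiple $a$ of $M$, we have $l_1^h\mid k^a$ and $k^a\equiv1\pmod{l_2^h}$. Consequently,

$$b_ik^a\equiv b_i\pmod{l^h}\qquad(0\le i\le d).$$

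Taking $\gamma=k^a$ shows that $(l^h,b_0,\dots,b_d)\in R^*$. Extend this tuple to a solution of $S$. Proposition 6(b) then satisfies the first conjunct with $\alpha=k^a$ for some sufficiently large multiple $a$ of $M$. The other conjuncts hold with $P=l^h$. ∎

The first two conjuncts of $\Phi$ use no regular predicates. Applied to a system for $\{l^h:h\in R\}$, they define this set in $\mathfrak B_{k,l}$, for any recursively enumerable $R\subseteq\mathbb N$. In particular, a single existential formula of $\mathfrak B_{2,10}$ defines an undecidable set.

### 6.2 Büchi predicates do not define multiplication

The idea is that all large powers of either base are divisible by a large power of the common prime. This allows us to exchange the low-order parts of two satisfying assignments.

*Proof of Theorem 4.* Suppose that $y=x^2$ is defined by a disjunction of basic formulas. We may assume that every disjunct has variables $\mathbf w\in\mathbb N^d$, with $w_1=x$ and $w_2=y$. A disjunct consists of a linear system $A\mathbf w=\mathbf b$ and of atoms $D_k(w_i,w_j)$ and $D_l(w_i,w_j)$. Call the first argument of such an atom a *power variable*.

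Let $p$ be a common prime factor of $k$ and $l$. The value $w$ of a power variable always divides $(kl)^{\nu_p(w)}$.

Given a modulus $P$ and a satisfying assignment $\mathbf w$, let $\mathbf u=\mathbf w\bmod P$, taken coordinatewise. Then $A\mathbf u\equiv\mathbf b\pmod P$, and the entries of $A\mathbf u$ are bounded by a constant times $P$. So there is a constant $C\ge1$, independent of $P$, that bounds the number of possible pairs consisting of a disjunct and a vector $A\mathbf u$.

Set $n_0=0$. For $i=0,\dots,d$, put $M_i=(kl)^{n_i}$ and choose $n_{i+1}$ such that

$$P_i:=p^{n_{i+1}}>(d+1)\,C\,\big(M_i(M_i+2)\big)^d.\tag{6}$$

Then $n_0<n_1<\dots<n_{d+1}$. Let $Q=p^{n_{d+1}}$. For each $x\in[Q,2Q)$, fix a disjunct and a satisfying assignment of it with $w_1=x$.

There are at most $d$ power variables. So for each $x$, one of the $d+1$ intervals $(n_i,n_{i+1}]$ contains the $p$-adic valuation of none of them. Some index $i$ serves at least $Q/(d+1)$ values of $x$. Fix this index, and write $M=M_i$ and $P=P_i$. These values of $x$ meet at least $P/(d+1)$ residue classes modulo $P$. In the corresponding assignments, every power variable either divides $M$ or is divisible by $P$.

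Define the *type* of such an $x$ to consist of its disjunct, the vector $A\mathbf u$, and the numbers $u_j\bmod M$ and $\min(u_j,M+1)$ for $1\le j\le d$. There are at most $C(M(M+2))^d$ types. By (6), there are two values $x,\tilde x$ of the same type that differ modulo $P$. Let $\mathbf w,\tilde{\mathbf w}$ be their assignments, let $\mathbf u,\tilde{\mathbf u}$ be the residues modulo $P$, and put

$$\mathbf w'=\mathbf w-\mathbf u+\tilde{\mathbf u}\in\mathbb N^d.$$

Then $A\mathbf w'=\mathbf b$. Consider an atom with arguments $w_j,w_{j'}$.

- If $w_j$ divides $M$, then $u_j=w_j\le M$, and so $\tilde u_j=u_j$. Thus $w_j'=w_j$. Also $w'_{j'}\equiv w_{j'}\pmod M$, so the atom remains true.
- If $P$ divides $w_j$, then $u_j=u_{j'}=0$, and so $\tilde u_j=\tilde u_{j'}=0$. Both arguments are unchanged.

Hence $\mathbf w'$ satisfies the disjunct, and $w_2'=(w_1')^2$. Now $w_1'\ne w_1$, and both numbers are at least $Q$ because $P$ divides $Q$. Therefore $|w_2'-w_2|\ge2Q$. This contradicts $|w_2'-w_2|<P\le Q$. ∎

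## 7 An undecidable fragment of string constraints

Let $\Sigma=\{0,1\}$, and let $\mathrm{strnum}_k\colon\Sigma^*\to\mathbb N$ return the value of a string read in base $k$. Denote by $T_{k,l}$ the theory of the two-sorted structure

$$\langle\Sigma^*,\mathbb N;\ \mathrm{strnum}_k,\ \mathrm{strnum}_l,\ \{R_i\}_{i\in\mathbb N},\ 0,1,+\rangle,$$

where the $R_i$ range over the regular subsets of $\Sigma^*$. With $\mathrm{strnum}_2$ as the only conversion function, the existential fragment is decidable even if the length function is added. This was asked in [1] and proved in [6].

**Theorem 13.** *If $k,l$ are multiplicatively independent and $\gcd(k,l)>1$, then the existential fragment of $T_{k,l}$ is undecidable. The only regular language needed is $(00+01)^*$, and none is needed if $k,l\ge3$.*

The proof uses a lemma on the sets $C_k$.

**Lemma 14.** *For $k\ge3$, the predicate $D_k$ is definable by an existentially quantified conjunction of linear equations and conditions $x\in C_k$. For $l\ge3$, the relation $\mathrm{Dig}$ of Section 6.1 is definable in the same way from $C_l$.*

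*Proof.* Let $u,u'\in C_k$. Adding them produces no carry. So $u+u'\in C_k$ if and only if there is no position at which both have the digit $1$.

Next, let $u\in C_k$ end in exactly $n$ ones, and let $x=(k-1)u+1$. From right to left, the digits of $x$ are $n$ zeros, a one, and then the higher digits of $u$ multiplied by $k-1\ge2$. Hence $x\in C_k$ if and only if those higher digits vanish, and in that case $x=k^n$.

It follows that $D_k(x,y)$ holds if and only if $x\in C_k$ and there are $u,y_1,\dots,y_{k-1}\in C_k$ with

$$x=(k-1)u+1,\qquad y=y_1+\dots+y_{k-1},\qquad y_i+u\in C_k\quad(1\le i<k).$$

For $\mathrm{Dig}$, write $y=\sum_{\delta=1}^{l-1}\delta\,y_\delta$, where $y_\delta\in C_l$, and $y_\delta+y_{\delta'}\in C_l$ for $\delta\ne\delta'$. This forces $y_\delta$ to mark exactly the positions at which $y$ has the digit $\delta$. Then $\mathrm{Dig}(P,y,x)$ holds if and only if $x<P$ and there is a $z$ with $D_l(P,z)$ and

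$$\sum_\delta(\delta\bmod l_2)\,y_\delta=x+z.\qquad∎$$

*Proof of Theorem 13.* The image of $\mathrm{strnum}_k$ is $C_k$. For $k,l\ge3$, Lemma 14 therefore translates basic sentences into existential sentences of $T_{k,l}$ without regular constraints, and Theorem 2 applies. In general, the image of $(00+01)^*$ under $\mathrm{strnum}_k$ is $C_{k^2}$, and we argue in the same way with the bases $k^2$ and $l^2$. ∎

For decimal and hexadecimal notation, the result takes a particularly elementary form.

**Corollary 15.** *For every recursively enumerable $R\subseteq\mathbb N$, there are integer matrices $A,B$ and integer vectors $\mathbf b,\mathbf c$ with the following property. A number $t\in\mathbb N$ belongs to $R$ if and only if*

$$A\mathbf x+B\mathbf y=\mathbf b+t\mathbf c$$

*has a solution in which the entries of $\mathbf x$ have only the decimal digits $0$ and $1$, and the entries of $\mathbf y$ have only the hexadecimal digits $0$ and $1$.*

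*Proof.* Apply Lemma 14 to the formula constructed in the proof of Theorem 3, with $k=16$ and $l=10$. Replace every unrestricted quantified variable by a sum of nine elements of $C_{10}$. ∎

## 8 Conclusion

We have shown that existential Büchi arithmetic is undecidable in any two multiplicatively independent bases with a common prime factor. For binary and decimal, regular predicates give it the full expressive power of Diophantine equations. The decidability results of [6] therefore cannot be extended to string constraints that mix these two notations.

Three questions are left open. First, our proof of Theorem 3 needs a prime that divides only one of the bases. We do not know whether the theorem extends to pairs such as $6$ and $12$, for which Theorem 2 does apply. Second, we have not optimised the dimension in Corollary 7, and our method says nothing about subsets of $\mathbb N$.

Third, Lemma 9 has no evident counterpart for coprime bases, so the existential theory of $\mathfrak G_{2,3}$ is not covered by our results. A decision procedure for it would have to handle sentences such as Erdős's question of whether some power $2^n$ with $n>8$ avoids the ternary digit $2$ [7].
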